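\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\setlist[enumerate]{label=(\alph*)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\leq}{\leqslant}
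\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Wilson's conjecture]{Wilson's conjecture:\\ Fitting groups and Engel Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson conjectured in 1981 that every locally nilpotent $\omega$-categorical group is nilpotent. We settle the conjecture for Fitting groups and Baer groups, and deduce it for all $4$-Engel groups and all groups of exponent $4$, $5$ or $7$. We also settle its analogue for $n$-Engel Lie algebras over $\mathbb{F}_p$ whenever $n\leq p+1$, and for all $n$ and $p$ if the Engel identity holds together with its linearizations. The proofs use the top layer of a degree filtration to produce pencils of commutator maps with prescribed eigenvalues. The unrestricted conjecture is not proved here; we reduce it to the existence of a non-trivial abelian normal subgroup.
\end{abstract}

\subjclass[2020]{03C35, 17B30, 20F19, 20F45; 20F50}

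\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the passage from local to global nilpotence in groups and Lie algebras with many automorphisms. We find an obstruction to building a perfect group of this kind out of abelian normal subgroups, and we construct abelian ideals in a large class of Engel Lie algebras. Together these give new nilpotence theorems in both settings.

A countable structure is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits on $n$-tuples for every $n$. Such a group or Lie ring is locally finite. Wilson~\cite{Wilson} conjectured that a locally nilpotent $\omega$-categorical group is nilpotent. The Lie form of the conjecture, studied by d'Elb\'ee~\cite{dE3,dE4}, says that an $\omega$-categorical Lie algebra over $\Fp$ is nilpotent if it is \emph{$n$-Engel}, meaning that
\[
(\ad x)^n=0 \quad\text{for all } x.
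\]

The problem lies between three subjects:
\begin{enumerate}
\item \emph{Structure theory:} By Wilson~\cite{Wilson} and Apps~\cite{Apps}, an $\omega$-categorical group has a finite characteristic series whose factors are elementary abelian groups, Boolean powers of finite simple groups, or perfect $p$-groups. The conjecture says that the third kind does not occur.
\item \emph{Burnside problems:} Engel Lie algebras are locally nilpotent, by Kostrikin~\cite{Kostrikin} and Zelmanov~\cite{Zel1,Zel2}. On the other hand, Razmyslov~\cite{Razmyslov} constructed non-solvable $(p-2)$-Engel Lie algebras for all $p\geq5$, and non-solvable locally finite groups of exponent $4$ and of every prime exponent $p\geq 5$.
\item \emph{Model theory:} Macpherson~\cite{Macpherson} proved the conjecture for groups without the strict order property. Cherlin~\cite{Cherlin1,Cherlin2} proved its analogue for associative rings.
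\end{enumerate}

Wilson proved the conjecture for solvable groups. The closest earlier work is that of d'Elb\'ee, who treated $3$-Engel Lie algebras over $\mathbb{F}_5$ in~\cite{dE3}, $4$-Engel Lie algebras over $\mathbb{F}_3$ in~\cite{dE4}, and $4$-Engel $5$-groups in~\cite{dE26}. These three results are special cases of the theorems below.

\subsection*{Abelian normal subgroups}
The \emph{Fitting subgroup} of a group is generated by its nilpotent normal subgroups, and the \emph{Baer radical} is generated by its abelian subnormal subgroups. A Fitting group, or a Baer group, is one that equals the corresponding subgroup. In general these can be far from nilpotent: McLain's groups~\cite{McLain} are perfect and are generated by abelian normal subgroups. In Theorem~\ref{thm-main} and Corollaries~\ref{cor-fitting} and~\ref{cor-baer} we show that $\omega$-categoricity rules this out.

\begin{thmx}\label{thmx-fitting}
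The Fitting subgroup of an $\omega$-categorical group is nilpotent, and it coincides with the Baer radical. In an $\omega$-categorical Lie ring, the sum of all nilpotent ideals is nilpotent.
\end{thmx}

A counterexample to Wilson's conjecture must therefore have very complicated finite subgroups. Comparing with known bounds gives the following; see Corollaries~\ref{cor-growth} and~\ref{cor-examples}.

\begin{thmx}
Let $G$ be a locally nilpotent $\omega$-categorical group. If for some $r\geq 1$ all $r$-generator subgroups of $G$ have derived length less than $r$, then $G$ is nilpotent. Every $\omega$-categorical group which is $4$-Engel, or has exponent $4$, $5$ or $7$, is nilpotent.
\end{thmx}

\subsection*{Engel Lie algebras}
Call a Lie algebra \emph{strictly $n$-Engel} if it satisfies the $n$-Engel identity and all its partial linearizations, so that it stays $n$-Engel after extension of scalars. In Theorem~\ref{thm-lie} we prove:

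\begin{thmx}\label{thmx-lie}
Let $L$ be an $\omega$-categorical Lie algebra over $\Fp$. If $L$ is strictly $n$-Engel for some $n$, or if $L$ is $n$-Engel with $n\leq p+1$, then $L$ is nilpotent.
\end{thmx}

These results fall short of the unrestricted conjectures. Theorem~\ref{thmx-lie} does not cover non-strict Engel identities with $n\geq p+2$. For groups, the remaining case is that of a group with no non-trivial abelian normal subgroup; see Remark~\ref{rem-remaining}.

\subsection*{The top layer}
Our strategy has a parallel in the work of Barrero, Barthel, Pol, Strickland and Williamson on global representations~\cite[Theorem C and Section 7]{BBPSW}. They filter a compact object by size. Compactness forces the filtration to have a top layer, with which the lower layers cannot interfere. This yields a class that survives every enlargement of the group, together with a map that detects it, and so exhibits a standard object as a retract.

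We work with the algebra of commutator operators, filtered by the degree in a single element. Here $\omega$-categoricity forces the existence of a top layer. From that layer we build an eigenvector for a pencil of two commutator maps, together with an operator that detects it. The detection is valid on the whole ambient module, not only on the finite piece where the eigenvector was found. We can prescribe the eigenvalue, whereas $\omega$-categoricity allows only finitely many. A second top layer, in a relatively free Lie algebra, supplies the abelian ideals needed for Theorem~\ref{thmx-lie}. The general plan of extracting infinitely many orbits from long non-zero products goes back to Cherlin, and was brought to Lie algebras by d'Elb\'ee.

\subsection*{Conventions}
All groups and rings under study are countable, and finite structures count as $\omega$-categorical. Operators act on the right, so $y\ad x=[y,x]$. In a group, $[y,x]=y^{-1}y^x$. Iterated brackets are left-normed. For an $\Fp$-space $V$ and an extension field $K$ we write $V_K=V\otimes_{\Fp}K$.

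In Sections~\ref{sec-olig}--\ref{sec-abelian}, the letter $S$ denotes a group or a Lie ring, and we use the language of groups for both. For a Lie ring, subgroups and normal subgroups are to be read as subrings and ideals, while products of elements, orders and the element $1$ refer to the additive group. We write $N(v)$ for the normal subgroup generated by $v$.

\section{Generalities on oligomorphic actions}\label{sec-olig}

This section collects the finiteness properties that we need, and reduces nilpotence to a statement about simple sections. For groups the reduction is due to Wilson~\cite{Wilson}; we include a proof that also covers Lie rings.

\begin{Def}
Let $\Gamma$ be a group acting on $S$ by automorphisms. The pair $(S,\Gamma)$ is \emph{oligomorphic} if $\Gamma$ has finitely many orbits on $S^n$ for every $n$. A \emph{$\Gamma$-section} of $S$ is a quotient $H/N$, where $H$ and $N$ are $\Gamma$-invariant subgroups and $N$ is normal in $H$. We call $S$ \emph{$\Gamma$-simple} if it has exactly two $\Gamma$-invariant normal subgroups.
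\end{Def}

\begin{Rem}
Thus $S$ is $\omega$-categorical if and only if $(S,\Gamma)$ is oligomorphic for some $\Gamma$. The property passes to $\Gamma$-sections. It also persists when $\Gamma$ is replaced by the stabilizer $\Gamma_v$ of an element.
\end{Rem}

\begin{Lem}\label{lem-finite}
Let $(S,\Gamma)$ be oligomorphic.
\begin{enumerate}
\item For each $n$, the set $S^n$ has finitely many $\Gamma$-invariant subsets.
\item Every element of $S$ has finite order.
\item Let $\Sigma\ni1$ be a $\Gamma$-invariant set such that every element of $S$ is a product of elements of $\Sigma$. Then there is $w$ such that every element is a product of $w$ elements of $\Sigma$.
\item If $S$ is a Lie ring, there is $k$ such that, for every $v$, the ideal $N(v)$ is additively spanned by the elements $[v,y_1,\dots,y_j]$ with $0\leq j\leq k$.
\end{enumerate}
\end{Lem}
\begin{proof}
Invariant subsets are unions of orbits, which gives (a). For (b), there are $i\neq j$ such that $(x,x^i)$ and $(x,x^j)$ lie in one orbit, and then $x^i=x^j$. For (c), apply (a) to the increasing sequence of sets of $j$-fold products. For (d), apply (a) to the increasing sequence whose $k$-th term is the set of pairs $(v,u)$ with $u$ in the indicated span.
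\end{proof}

\begin{Rec}\label{rec-cherlin}
An $\omega$-categorical associative ring in which every element is nilpotent is a nilpotent ring~\cite{Cherlin1,Cherlin2}. We only use the commutative case.
\end{Rec}

\begin{Prop}\label{prop-reduction}
Let $(S,\Gamma)$ be oligomorphic, with $S$ locally nilpotent but not nilpotent. Then $S$ has a non-abelian $\Gamma$-simple $\Gamma$-section.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem-finite}(a), the derived series stabilizes at a perfect subgroup $P$. If $P\neq1$, its quotient by a maximal proper $\Gamma$-invariant normal subgroup is the required section. So we assume that $S$ is solvable and derive a contradiction.

Choose a maximal chain of $\Gamma$-invariant normal subgroups of $S$. It is finite and has abelian factors. As $S$ is not nilpotent, it acts non-trivially on some factor $V$, which we write additively. Let $C$ be the kernel of this action, and let $B/C$ be the last non-trivial term of the derived series of $S/C$. The maps $v\mapsto[v,g]$ with $g\in B$ generate a commutative non-unital subring $\fm$ of $\End(V)$. The subgroup $V\fm=[V,B]$ is non-zero and stable under $S$ and $\Gamma$, so $V\fm=V$.

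For $v\in V$, the rule $(v\alpha)(v\beta)=v\alpha\beta$ makes $v\fm$ a commutative ring; it is well defined because $\fm$ is commutative. By local nilpotence, each generator of $\fm$ has a power that kills $v$, so every element of $v\fm$ is nilpotent. The stabilizer $\Gamma_v$ acts oligomorphically on $v\fm$ by ring automorphisms. By Recollection~\ref{rec-cherlin} we get $v\fm^c=0$ for some $c$. The least such $c$ depends only on the orbit of $v$, so one value works for all $v$. Then $V=V\fm^c=0$, a contradiction.
\end{proof}

\section{Pencils of commutator maps}\label{sec-pencils}

Here we attach a binary relation to a pair of commutator maps. We show that its powers are eventually periodic, uniformly in the pair, and that this restricts the eigenvalues of the associated pencil.

\begin{Def}
For $v,a,b\in S$, put
\[
\rho_{v,a,b}=\{(u,u')\in N(v)\times N(v)\mid [u,a]=[u',b]\}.
\]
For any binary relation $\rho$, we write $\rho^m$ for its $m$-fold composite.
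\end{Def}

\begin{Lem}\label{lem-periodic}
If $(S,\Gamma)$ is oligomorphic, then there are $m'>m\geq1$ such that $\rho_{v,a,b}^m=\rho_{v,a,b}^{m'}$ for all $v,a,b\in S$.
\end{Lem}
\begin{proof}
For each $m$, the set of $(v,a,b,u,u')\in S^5$ with $(u,u')\in\rho_{v,a,b}^m$ is $\Gamma$-invariant. By Lemma~\ref{lem-finite}(a), two of these sets coincide.
\end{proof}

\begin{Lem}\label{lem-eigenvalue}
Let $\alpha,\beta$ be endomorphisms of an $\Fp$-space $V$, and suppose that $\rho=\{(u,u')\mid u\alpha=u'\beta\}$ satisfies $\rho^m=\rho^{m'}$. Let $K$ be a finite extension of $\Fp$, let $\zeta\in K$, and suppose that $X,T\in\End_K(V_K)$ satisfy
\begin{equation}\label{eq-eigen}
X\alpha=\zeta X\beta,\qquad \alpha T=\zeta\beta T,\qquad X\beta T\neq0.
\end{equation}
Then $\zeta^m=\zeta^{m'}$.
\end{Lem}
\begin{proof}
Let $\rho_K$ be the relation on $V_K$ defined by the same equation. Taking coordinates with respect to an $\Fp$-basis of $K$ shows that $\rho_K^m=\rho_K^{m'}$.

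Choose $x$ in the image of $X$ with $x\beta T\neq0$. We have $x\alpha=\zeta x\beta$, so $(\zeta^ix,\zeta^{i+1}x)\in\rho_K$ for all $i\geq 0$. Therefore $(x,\zeta^mx)\in\rho_K^m=\rho_K^{m'}$. On the other hand, every pair $(y,y')\in\rho_K$ satisfies
\[
y'\beta T=y\alpha T=\zeta\,y\beta T.
\]
Applying this along a chain of length $m'$ from $x$ to $\zeta^mx$ gives $\zeta^mx\beta T=\zeta^{m'}x\beta T$.
\end{proof}

\begin{Rem}
In the language of Kronecker modules, \eqref{eq-eigen} implies that the pencil $(\zeta,1)$ on $K$ is a retract of the pencil $(\alpha,\beta)$ on $V_K$. The operator $T$ is needed because we have no control over the intermediate terms of the second chain.
\end{Rem}

\section{Abelian normal subgroups}\label{sec-abelian}

The goal of this section is Theorem~\ref{thm-main}. We argue by contradiction, and work under the following assumption until we reach that theorem.

\begin{Hyp}\label{hyp}
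The pair $(S,\Gamma)$ is oligomorphic, $S$ is non-abelian and $\Gamma$-simple, and $S$ has a non-trivial abelian normal subgroup.
\end{Hyp}

\subsection{The algebra of operators}
We first choose a ring through which $S$ acts on its abelian normal subgroups.

\begin{Cons}\label{cons-R}
By Lemma~\ref{lem-finite}(b), there is a prime $p$ such that $S$ has a non-trivial abelian normal subgroup of exponent $p$. Call such subgroups \emph{elementary}, and let $\Sigma$ be their union. By $\Gamma$-simplicity, the centre of $S$ is trivial and $S$ is the product of its elementary subgroups. Fix $w$ such that every element of $S$ is a product of $w$ elements of $\Sigma$, using Lemma~\ref{lem-finite}(c).

If $S$ is a group, let $E=\Fp[S]$ and put $\bar g=g-1$. If $S$ is a Lie ring, then it is an $\Fp$-algebra; let $E$ be its enveloping algebra and put $\bar g=g$. In both cases $\Gamma$ acts on $E$. For $v\in\Sigma$, the subgroup $N(v)$ is a cyclic $E$-module on which $\bar g$ acts by $u\mapsto[u,g]$.

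For a $\Gamma$-orbit $O\subseteq\Sigma\setminus\{1\}$, let $J_O$ be the annihilator in $E$ of $\bigoplus_{v\in O}N(v)$. This is a $\Gamma$-invariant ideal. There are finitely many orbits, so we may fix $O$ with $J_O$ maximal among these ideals. Put
\[
R=E/J_O.
\]
From now on $\bar g$ denotes the image in $R$.
\end{Cons}

\begin{Lem}\label{lem-R}
The ring $R$ has the following properties.
\begin{enumerate}
\item A product of non-zero $\Gamma$-invariant ideals of $R$ is non-zero.
\item If $U$ is elementary and $g,h\in U$, then $\bar gR\bar h=0$.
\item For every $g\in S$ we have $(R\bar gR)^{w+1}=0$.
\item If $U$ is elementary, then $u\mapsto\bar u$ is an additive map $U\to R$, and $[\bar u,\bar g]=\overline{[u,g]}$ for $u\in U$ and $g\in\Sigma$.
\item There are $u,g,h\in\Sigma$ with $[\bar u,\bar g,\bar h]\neq0$.
\end{enumerate}
Here brackets in $R$ are ring commutators.
\end{Lem}
\begin{proof}
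(a) Let $\fa,\fb$ be invariant ideals with $\fa\fb=0$ and $\fa\neq0$. Choose $v\in O$ and a non-trivial $u\in N(v)\fa$, and let $O'\subseteq\Sigma$ be the orbit of $u$. The module $N(u)=uE$ lies in $N(v)\fa$, so it is killed by the preimage of $\fb$ in $E$. This preimage is invariant, so it is contained in $J_{O'}$. It also contains $J_O$, and maximality gives $\fb=0$.

(b) The operator $\bar g$ maps $N(v)$ into the submodule $N(v)\cap U$, which is killed by $\bar h$.

(c) Write $g$ as a product of $g_1,\dots,g_w\in\Sigma$. Then $\bar g$ lies in the sum of the $w$ ideals $R\bar g_iR$, each of which has square zero by (b).

(d) For Lie rings there is nothing to prove. For groups, (b) gives $\overline{uu'}=\bar u+\bar u'+\bar u\bar u'=\bar u+\bar u'$. It also gives $g^{-1}=1-\bar g$ in $R$, and
\[
\overline{u^g}=(1-\bar g)\bar u(1+\bar g)=\bar u+[\bar u,\bar g].
\]
Now use additivity and $[u,g]=u^{-1}u^g$.

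(e) The centre of $S$ is trivial and $\Sigma$ generates $S$. So for any $u\in\Sigma\setminus\{1\}$ there are $g,h\in\Sigma$ with $[u,g,h]\neq1$. The kernel of the action of $S$ on $\bigoplus_{v\in O}N(v)$ is normal and $\Gamma$-invariant. It is proper because the elements of $O$ are not central, so it is trivial. Hence $\overline{[u,g,h]}\neq0$, and we conclude by (d).
\end{proof}

\subsection{The top layer}
Part (c) bounds the degree in which a single element of $S$ can occur in a non-zero operator. We now find an exact bound that survives extension of scalars.

\begin{Def}
A \emph{symmetrized product of degree $e$} is an element of $R$ of the form
\[
\sum_{\pi\in\mathrm{Sym}(e)}r_0\,\bar g_{\pi(1)}\,r_1\,\bar g_{\pi(2)}\cdots\bar g_{\pi(e)}\,r_e,
\qquad g_i\in\Sigma,\quad r_i\in R.
\]
These elements span a $\Gamma$-invariant ideal $\fa_e$ of $R$. We write $W$ for the $\Fp$-span of the elements $\bar g$ with $g\in\Sigma$.
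\end{Def}

\begin{Prop}\label{prop-top}
There is $d\geq1$ such that $\fa_d\neq0$ and $(R_K\xi R_K)^{d+1}=0$ for every finite extension $K$ of $\Fp$ and every $\xi\in W_K$.
\end{Prop}
\begin{proof}
We first show that $\fa_e=0$ for $e=w+1$. Take $g_1,\dots,g_e\in\Sigma$ and $r_0,\dots,r_e\in R$. For $I\subseteq\{1,\dots,e\}$, let $g_I$ be the product of the $g_i$ with $i\in I$, in increasing order. By Lemma~\ref{lem-R}(c),
\[
\sum_I(-1)^{e-|I|}\,r_0\,\bar g_I\,r_1\cdots\bar g_I\,r_e=0.
\]
For a group, $\bar g_I$ is the sum of the ordered products $\prod_{j\in J}\bar g_j$ over the non-empty subsets $J\subseteq I$. For a Lie ring, it is the same sum restricted to singletons. After expanding, the alternating sum retains exactly the terms in which every index occurs. Terms in which an index occurs twice vanish by Lemma~\ref{lem-R}(b). There are $e$ indices and $e$ non-empty slots, so what remains is the symmetrized product. Thus $\fa_{w+1}=0$.

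By Lemma~\ref{lem-R}(e) we have $\fa_1\neq0$. So there is $d$ with $\fa_d\neq0$ and $\fa_{d+1}=0$. Let $\xi=\sum_i\lambda_i\bar g_i$ with $\lambda_i\in K$ and $g_i\in\Sigma$, and expand $r_0\xi r_1\cdots\xi r_{d+1}$ for $r_j\in R$. Terms with a repeated index vanish. Grouping the others by their sets of indices, we obtain a $K$-linear combination of symmetrized products of degree $d+1$, which is zero.
\end{proof}

\subsection{Prescribing an eigenvalue}
We next saturate all but one of the Galois conjugates of an element, so that only the remaining conjugate can act.

\begin{Prop}\label{prop-prescribe}
Let $K$ be a finite extension of $\Fp$ and let $\zeta\in K$. There are $a,b\in S$ and $X,T\in R_K$ such that
\[
X\bar a=\zeta X\bar b,\qquad \bar aT=\zeta\bar bT,\qquad X\bar bT\neq0.
\]
\end{Prop}
\begin{proof}
Write $\Gal(K/\Fp)=\{\sigma_0,\dots,\sigma_s\}$ with $\sigma_0=1$. This group acts on $R_K$ through $K$. Let $d$ be as in Proposition~\ref{prop-top}, and let $\fb$ be the ideal generated by all $[\bar u,\bar g,\bar h]$ with $u,g,h\in\Sigma$. By Lemma~\ref{lem-R}(a) and (e) we have $\fa_d^s\,\fb\,\fa_d^s\neq0$. So there is a non-zero product
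\begin{equation}\label{eq-product}
A_1\cdots A_s\,[\bar u,\bar g,\bar h]\,A'_1\cdots A'_s,
\end{equation}
where $u,g,h\in\Sigma$ and the $A_j$ and $A'_j$ are symmetrized products of degree $d$. Let $M_j(y)=r_0yr_1\cdots yr_d$ be the monomial formed with the coefficients $r_i$ of $A_j$, and define $M'_j$ from $A'_j$ in the same way.

Put $\ell=sd+1$. Let $g_1,\dots,g_\ell$ list the $d$ entries of $A_1$, then those of $A_2$, and so on, ending with $g$. Similarly, let $h_1,\dots,h_\ell$ list the entries of the $A'_j$, ending with $h$. Set $c(i)=\sigma_j$ if position $i$ of the list belongs to $A_j$, and set $c(\ell)=\sigma_0$. For $\lambda,\mu\in(K^\times)^\ell$ define
\begin{gather*}
\xi=\sum_i\lambda_i\bar g_i,\qquad \eta=\sum_i\mu_i\bar h_i,\qquad \beta=[\bar u,\xi,\eta],\\
X=M_1(\sigma_1\xi)\cdots M_s(\sigma_s\xi),\qquad T=M'_1(\sigma_1\eta)\cdots M'_s(\sigma_s\eta).
\end{gather*}

We claim that $X\beta T\neq0$ for some $\lambda$ and $\mu$. This product has $\ell$ slots occupied by conjugates of $\xi$, and $\ell$ slots occupied by conjugates of $\eta$. By Lemma~\ref{lem-R}(b), a non-zero term of its expansion uses each index exactly once in each of these two families. Recording which automorphism is attached to the slot of each index gives
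\[
X\beta T=\sum_{c',c''}\Bigl(\prod_{i=1}^\ell c'(i)(\lambda_i)\;c''(i)(\mu_i)\Bigr)P_{c',c''}.
\]
Here $c'$ and $c''$ run over maps $\{1,\dots,\ell\}\to\Gal(K/\Fp)$, and $P_{c',c''}\in R$ does not depend on $\lambda$ or $\mu$. The coefficient $P_{c,c}$ is the element \eqref{eq-product}. The scalar factors are distinct characters of $(K^\times)^{2\ell}$, so they are linearly independent over $K$. This proves the claim, and we fix such $\lambda$ and $\mu$.

For $j\geq1$, the element $\sigma_j\beta=[\bar u,\sigma_j\xi,\sigma_j\eta]$ lies in the ideal generated by $\sigma_j\xi$, and $X$ lies in the $d$-th power of that ideal. The same holds with $\sigma_j\eta$ and $T$ in place of $\sigma_j\xi$ and $X$. By Proposition~\ref{prop-top},
\begin{equation}\label{eq-kill}
X(\sigma_j\beta)=0=(\sigma_j\beta)T\qquad\text{for }1\leq j\leq s.
\end{equation}

Let $U=N(u)$. By Lemma~\ref{lem-R}(d), its image $\bar U$ is an $\Fp$-subspace of $R$ and $\beta\in\bar U_K$. Traces of elements of $\bar U_K$ lie in $\bar U$, so there are $a,b\in U$ with
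\[
\bar a=\sum_{j=0}^s\sigma_j(\zeta)\,\sigma_j\beta,\qquad \bar b=\sum_{j=0}^s\sigma_j\beta.
\]
From \eqref{eq-kill} we get $X\bar a=\zeta X\beta=\zeta X\bar b$ and $\bar aT=\zeta\beta T=\zeta\bar bT$. Finally, $X\bar bT=X\beta T\neq0$.
\end{proof}

We can now compare this with the periodicity found in Section~\ref{sec-pencils}.

\begin{Thm}\label{thm-main}
Let $(S,\Gamma)$ be oligomorphic, with $S$ non-abelian and $\Gamma$-simple. Then $S$ has no non-trivial abelian normal subgroup.
\end{Thm}
\begin{proof}
Otherwise Hypothesis~\ref{hyp} holds. Take $m<m'$ as in Lemma~\ref{lem-periodic}. Choose a finite extension $K$ of $\Fp$ with $|K^\times|>m'-m$, and a generator $\zeta$ of $K^\times$. Let $a,b,X,T$ be given by Proposition~\ref{prop-prescribe}. The ring $R_K$ acts faithfully on $\bigoplus_{v\in O}N(v)_K$, so $X\bar bT$ is non-zero on some $N(v)_K$. The relation on $N(v)$ defined by the operators $\bar a$ and $\bar b$ is $\rho_{v,a,b}$. Lemma~\ref{lem-eigenvalue} now gives $\zeta^{m'-m}=1$, contrary to the choice of $\zeta$.
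\end{proof}

\begin{Cor}\label{cor-fitting}
If $S$ is $\omega$-categorical, then the product $F(S)$ of all its nilpotent normal subgroups is nilpotent.
\end{Cor}
\begin{proof}
Put $\Gamma=\Aut(S)$, so that $(F(S),\Gamma)$ is oligomorphic. A product of finitely many nilpotent normal subgroups is nilpotent. Hence every finite subset of $F(S)$ lies in a nilpotent normal subgroup, and this property passes to sections. In particular $F(S)$ is locally nilpotent, and each of its non-trivial sections has a non-trivial abelian normal subgroup. The result follows from Proposition~\ref{prop-reduction} and Theorem~\ref{thm-main}.
\end{proof}

\section{Engel Lie algebras}\label{sec-lie}

To apply Theorem~\ref{thm-main} to Engel Lie algebras, we must find abelian ideals in them. For $n<p$ such ideals exist by a theorem of Kostrikin~\cite{Kostrikin}. In this section we give a direct argument that works in every characteristic in the $\omega$-categorical case.

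\begin{Def}\label{def-strict}
Let $L$ be a Lie algebra over $\Fp$. For commuting variables $\lambda_i$, write
\[
(\lambda_1\ad x_1+\dots+\lambda_m\ad x_m)^n=\sum_\alpha\lambda^\alpha E_\alpha(x_1,\dots,x_m).
\]
We say that $L$ is \emph{strictly $n$-Engel} if all the operators $E_\alpha(x_1,\dots,x_m)$ vanish, for all $m$ and all $x_i\in L$. This property passes to sections, and it implies that $L[t]=L\otimes\Fp[t]$ is $n$-Engel.
\end{Def}

\begin{Rec}\label{rec-zelmanov}
Every $n$-Engel Lie algebra over a field is locally nilpotent~\cite{Zel1,Zel2}.
\end{Rec}

\subsection{Centralizers of free generators}
Throughout this subsection, $L$ is a non-zero strictly $n$-Engel Lie algebra over $\Fp$.

\begin{Cons}\label{cons-free}
Let $\cF$ be the free Lie algebra over $\Fp$ on a countably infinite set, modulo the identities of $L[t]$. It is $n$-Engel. For a free generator $b$ and any $y\in\cF$, there is a derivation $\partial_{b,y}$ of $\cF$ sending $b$ to $y$ and the other generators to $0$.

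To see this, let $f(b,\dots)$ be an identity of $L[t]$ and let $z$ be a new variable. Then $f(b+\lambda z,\dots)$ vanishes on $L[t]$ for all $\lambda\in\Fp[t]$. As $L[t]$ is torsion-free over this infinite domain, the coefficient of $\lambda$ is again an identity. Substituting a lift of $y$ for $z$ shows that the corresponding derivation of the free Lie algebra preserves the ideal of identities.
\end{Cons}

We write $C(B)$ for the centralizer in $\cF$ of a set $B$. The next lemma is modelled on the classical fact that a regular element has nilpotent centralizer.

\begin{Lem}\label{lem-centralizer}
Let $B$ be a set of free generators, and let $b\in B$, $x\in C(B)$ and $y\in\cF$. Then $[x,y]=-[x',b]$ for some $x'\in C(B\setminus\{b\})$. Moreover, $[y,x_1,\dots,x_n]=0$ for all $x_1,\dots,x_n\in C(B)$.
\end{Lem}
\begin{proof}
Put $x'=\partial_{b,y}(x)$. The first claim follows by applying $\partial_{b,y}$ to the equations $[x,b']=0$ for $b'\in B$. In particular $\cF\ad x\subseteq\cF\ad b$. Since $\ad x$ commutes with $\ad b$, it maps $\cF(\ad b)^j$ into $\cF(\ad b)^{j+1}$. The second claim now follows from $(\ad b)^n=0$.
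\end{proof}

Each additional generator in $B$ lets us insert one arbitrary element.

\begin{Lem}\label{lem-insert}
Let $B$ be a finite set of free generators and let $x_0,\dots,x_n\in C(B)$. Put $z_i=[x_i,y_{i1},\dots,y_{ij_i}]$, where $j_i\geq0$ and the $y_{il}\in\cF$ are arbitrary. If $j_0+\dots+j_n<|B|$, then $[z_0,\dots,z_n]=0$.
\end{Lem}
\begin{proof}
We use induction on $j=j_0+\dots+j_n$, for all $B$ at once. The case $j=0$ is Lemma~\ref{lem-centralizer}. If $j>0$, choose $i$ with $j_i>0$ and choose $b\in B$. Write $[x_i,y_{i1}]=-[x',b]$ with $x'\in C(B\setminus\{b\})$, and put
\[
Z=[z_0,\dots,z_{i-1},[x',y_{i2},\dots,y_{ij_i}],z_{i+1},\dots,z_n].
\]
By the inductive hypothesis for $B\setminus\{b\}$, we have $Z=0$ for all values of the $j-1$ remaining entries $y$.

Expand $0=[Z,b]$ by the Leibniz rule. Each term is obtained by bracketing one entry of $Z$ with $b$. If that entry is $x_l$ with $l\neq i$, the term vanishes because $[x_l,b]=0$. If it is one of the entries $y$, the term vanishes by the previous paragraph. The only remaining term comes from $x'$, and it equals $-[z_0,\dots,z_n]$.
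\end{proof}

\begin{Prop}\label{prop-ideal}
If $L$ is also $\omega$-categorical, then it has a non-zero abelian ideal.
\end{Prop}
\begin{proof}
Take $k$ as in Lemma~\ref{lem-finite}(d), and let $B$ be a set of $(n+1)k+1$ free generators of $\cF$. The subalgebra generated by $B$ is non-zero, and it is nilpotent by Recollection~\ref{rec-zelmanov}. Choose $x\neq0$ in the last non-zero term of its lower central series, so that $x\in C(B)$. As $x$ is not an identity of $L[t]$, some substitution of elements of $L[t]$ for $B$ sends $x$ to an element $\tilde v\neq0$. Let $v\in L$ be the leading coefficient of $\tilde v$.

Apply Lemma~\ref{lem-insert} with all $x_i=x$, all $j_i\leq k$, and distinct free generators outside $B$ as the $y_{il}$. These generators can be sent to arbitrary elements of $L$. We obtain
\[
\bigl[[\tilde v,y_{01},\dots,y_{0j_0}],\dots,[\tilde v,y_{n1},\dots,y_{nj_n}]\bigr]=0\qquad\text{for all }y_{il}\in L.
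\]
Taking the coefficient of $t^{(n+1)\deg\tilde v}$ gives the same equation with $v$ in place of $\tilde v$. By the choice of $k$, the ideal $N(v)$ is nilpotent. The last non-zero term of its derived series is an abelian ideal of $L$.
\end{proof}

\subsection{Linearizing the Engel identity}
In degree $p+1$ the linearizations of the Engel identity cannot all be separated using scalars from $\Fp$. For perfect algebras, inner derivations separate them instead.

\begin{Lem}\label{lem-strict}
A perfect $(p+1)$-Engel Lie algebra $L$ over $\Fp$ is strictly $(p+1)$-Engel.
\end{Lem}
\begin{proof}
The polynomial of Definition~\ref{def-strict}, with $n=p+1$, vanishes on $\Fp^m$. It therefore becomes zero after reduction by the rules $\lambda_i^p=\lambda_i$. The only monomials changed by this reduction are $\lambda_i^{p+1}$, whose coefficient is zero, and $\lambda_i^p\lambda_j$ with $i\neq j$, which becomes $\lambda_i\lambda_j$. Hence $E_\alpha=0$ whenever all $\alpha_i<p$, and $D=E_{(p,1)}$ satisfies $D(x,y)=-D(y,x)$. It remains to show that $D=0$.

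For $g\in L$, the Leibniz rule gives
\[
[D(x,y),\ad g]=E_{(p-1,1,1)}(x,[x,g],y)+D(x,[y,g])=D(x,[y,g]).
\]
By antisymmetry, this commutator also equals $D([x,g],y)$. Consequently
\[
[D(x,y),\ad g,\ad h]=D([x,g],[y,h])=[D(x,y),\ad h,\ad g],
\]
so $D(x,y)$ commutes with $\ad[g,h]$. As $L$ is perfect, $D(x,y)$ commutes with every $\ad g$, that is, $D(x,[y,g])=0$. Since $D$ is linear in its second variable, using perfectness again gives $D=0$.
\end{proof}

\begin{Thm}\label{thm-lie}
Let $L$ be an $\omega$-categorical Lie algebra over $\Fp$ which is $(p+1)$-Engel, or is strictly $n$-Engel for some $n$. Then $L$ is nilpotent.
\end{Thm}
\begin{proof}
By Recollection~\ref{rec-zelmanov}, $L$ is locally nilpotent. If it is not nilpotent, Proposition~\ref{prop-reduction} provides a non-abelian $\Gamma$-simple $\Gamma$-section $S$, where $\Gamma=\Aut(L)$. This section is perfect. It is strictly Engel, by Lemma~\ref{lem-strict} in the first case and by inheritance in the second. By Proposition~\ref{prop-ideal} it has a non-zero abelian ideal, which contradicts Theorem~\ref{thm-main}.
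\end{proof}

An $n$-Engel algebra with $n\leq p+1$ is $(p+1)$-Engel, so this proves Theorem~\ref{thmx-lie}.

\section{Consequences for groups}\label{sec-groups}

We finish by passing from normal to subnormal subgroups, and by comparing Theorem~\ref{thm-main} with known bounds in the restricted Burnside problem.

\begin{Cor}\label{cor-baer}
The Baer radical of an $\omega$-categorical group $G$ equals $F(G)$, and so is nilpotent.
\end{Cor}
\begin{proof}
Cyclic subgroups of nilpotent normal subgroups are subnormal, so $F(G)$ lies in the Baer radical. Conversely, let $x$ belong to an abelian subnormal subgroup, so that $\langle x\rangle$ is subnormal. Put $G_0=G$, and let $G_{i+1}$ be the normal closure of $x$ in $G_i$. Then $G_j=\langle x\rangle$ for some $j$.

Each $G_i$ is invariant under the stabilizer of $x$ in $\Aut(G)$, so it is $\omega$-categorical. By Corollary~\ref{cor-fitting}, $F(G_{i+1})$ is nilpotent. It is characteristic in $G_{i+1}$, hence normal in $G_i$, hence contained in $F(G_i)$. Thus $x\in F(G_j)\subseteq F(G)$.
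\end{proof}

\begin{Cor}\label{cor-growth}
Let $G$ be an $\omega$-categorical group which is locally nilpotent but not nilpotent. Then for every $r\geq1$ it has an $r$-generator subgroup of derived length at least $r$, and hence of class at least $2^{r-1}$.
\end{Cor}
\begin{proof}
By Proposition~\ref{prop-reduction} and Theorem~\ref{thm-main}, $G$ has a non-trivial section $S$ with no non-trivial abelian normal subgroup. Choose $c_1\neq1$ in $S$. Given $c_i\neq1$, its normal closure is non-abelian, so $c_{i+1}=[c_i,c_i^{g_i}]\neq1$ for some $g_i\in S$. The element $c_r$ lies in the $(r-1)$-st derived subgroup of $\langle c_1,g_1,\dots,g_{r-1}\rangle$. Lifting these $r$ generators to $G$ gives the required subgroup.
\end{proof}

\begin{Rec}\label{rec-bounds}
A finite $r$-generator group has nilpotency class at most $3r-1$ if its exponent is $4$~\cite{Wright}, at most $6r$ if its exponent is $5$~\cite{HNVL}, and at most $51r^8$ if its exponent is $7$~\cite{VL}. Every $4$-Engel group is locally nilpotent~\cite{HVL}, and every locally nilpotent $4$-Engel group is a Fitting group~\cite{Traustason}.
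\end{Rec}

\begin{Cor}\label{cor-examples}
An $\omega$-categorical group is nilpotent if it is $4$-Engel or has exponent $4$, $5$ or $7$.
\end{Cor}
\begin{proof}
The $4$-Engel case follows from Recollection~\ref{rec-bounds} and Corollary~\ref{cor-fitting}. In the other cases the group is a locally finite $p$-group, so it is locally nilpotent. The bounds in Recollection~\ref{rec-bounds} are less than $2^{r-1}$ for large $r$, and Corollary~\ref{cor-growth} applies.
\end{proof}

\begin{Rem}\label{rem-remaining}
By Proposition~\ref{prop-reduction} and Theorem~\ref{thm-main}, Wilson's conjecture is equivalent to the statement that every non-trivial locally nilpotent $\omega$-categorical group has a non-trivial abelian normal subgroup. We have not proved this statement. The argument of Section~\ref{sec-lie} does not carry over, because we have no exact counterpart of the derivations $\partial_{b,y}$ in a relatively free group.
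\end{Rem}

\end{document}
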